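\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}
\title{Global Stability of Cournot Equilibrium\\ without Monotone Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Whether competing firms that keep adjusting their outputs reach the Cournot equilibrium is one of the oldest questions in game theory. We prove that they do, for any number of firms, any convex costs and any speeds of adjustment, provided that at each output level either marginal revenue or the elasticity of demand is non-increasing. The result holds for both continuous-time best-response dynamics and gradient dynamics, and its proof uses a sum of regrets as a Lyapunov function. For best-response dynamics we also obtain an exponential rate and convergence of fictitious play. An arbitrarily small violation of the demand condition can produce cycles around a unique equilibrium.
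\end{abstract}

\section{Introduction}
In a Cournot oligopoly, firms choose how much of a good to produce, and their total output determines its price. The model is used to analyze electricity markets, mergers and trade, and the same game describes rent seeking and the exploitation of a common resource.

Cournot~\cite{cournot} justified his equilibrium by a process in which firms react to one another. If all firms jump to their best responses (BR) at once, the process is unstable with more than three firms, even for linear demand~\cite{theocharis}. Since Fisher~\cite{fisher} and Hahn~\cite{hahn}, the question has therefore been posed in continuous time. Each firm moves at its own speed, either towards its BR or in the direction of its marginal profit. Does this process reach the equilibrium from every initial state?

The answer is known to be positive when each firm contracts as its rivals expand. This monotonicity fails for common demand curves, including those of constant elasticity, under which a large firm may answer expansion with expansion. Uniqueness of the equilibrium has long been known without it, for instance whenever industry revenue is concave~\cite{mss}. To our knowledge, global stability with three or more firms has remained open even in that classical setting.

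We settle this problem. Suppose that costs are convex and that, at each output level, marginal revenue or the elasticity of demand is non-increasing. Then both processes converge, for every number of firms and every vector of speeds (Theorem~\ref{thm:main}). The condition covers log-concave demand, concave revenue, and Marshall's second law of demand. For BR dynamics the result extends to aggregative games with decreasing share functions, the standard criterion for uniqueness (Theorem~\ref{thm:agg}). With at least two active firms, BR dynamics converges exponentially fast (Theorem~\ref{thm:rate}), and best-responding to average past outputs also converges (Theorem~\ref{thm:fp}). The demand condition cannot be relaxed by any constant, even if uniqueness is assumed separately (Theorem~\ref{thm:cycle}).

Our starting point is the analysis of Tullock contests by Elkind, Ghosh and Goldberg~\cite{egg}. They add up the agents' regrets and bound the time derivative by a negative sum of squares, using the fact that shares add up to one. Their calculation relies on a constant total prize and on payoffs that are convex in the rivals' output, and a general oligopoly has neither property. We recover the sum of squares by measuring each firm's regret for a surrogate objective, along the curve on which its output is proportional to the \emph{square} of total output.

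\section{Related Work}
Hahn~\cite{hahn} stated a global stability theorem for BR functions with slopes in $(-1,0)$. Al-Nowaihi and Levine~\cite{anl} found a gap in its proof and repaired it for at most five firms. Okuguchi and Yamazaki~\cite{oy} treat any number of players under Hahn-type conditions. Other convergence results for monotone BR functions appear in \cite{tp,kukushkin,dhz}. Theorem~\ref{thm:agg} contains Hahn's case and also allows BR functions that rise and fall. Without monotonicity, local stability is studied in \cite{seade,dastidar}, and a randomized better-response process in \cite{dm}.

A second group of results relies on concavity. Rosen~\cite{rosen} proves convergence of gradient dynamics under diagonal strict concavity, and Even-Dar et al.~\cite{emn} study no-regret learning in socially concave games. Total regret is a Lyapunov function for BR dynamics in concave--convex zero-sum games~\cite{hs}. The closest work to ours is \cite{egg}, which in Cournot terms covers the inverse demand $P(s)=1/s$ and a common speed. A recent preprint~\cite{concave}, whose full text we have not consulted, concerns BR dynamics in concave games. Our games need not be concave. For example, $P(s)=(1+s)^{-2}$ with small constant marginal costs satisfies our assumptions, although profits and revenue are not concave and BR functions are not monotone.

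We borrow three further ideas. Share functions are due to Cornes and Hartley~\cite{ch}; see \cite{vmq,ewerhart} for related uniqueness theorems. Replacing payoffs by surrogates with the same best responses is the method of \cite{kukushkin,dhz}. Bounding the derivative of each player's term by a product of velocities, and then adding the bounds, is in the spirit of the passivity arguments of Fox and Shamma~\cite{fs}.

\section{Preliminaries}\label{sec:prelim}
There are $n\ge2$ firms, and firm $i$ produces $x_i\ge0$. Write $s=\sum_jx_j$ for total output, $w_i=s-x_i$ for the output of $i$'s rivals, and $p_i=x_i/s$ for its share. Its profit is $x_iP(s)-c_i(x_i)$, with zero revenue if $x_i=0$. We make four standing assumptions.
\begin{enumerate}
\item[(a)] $P:(0,\infty)\to[0,\infty)$ is continuous, and possibly unbounded near $0$. For some $\bar s\in(0,\infty]$, it is positive and $C^2$ with $P'<0$ on $(0,\bar s)$, and it vanishes from $\bar s$ on.
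\item[(b)] Each $c_i$ is $C^2$ and convex on $[0,\infty)$, with $c_i'(z)>0$ for $z>0$.
\item[(c)] There is an $M>0$ with $P(M)<c_i'(M)$ for all $i$.
\item[(d)] As a monopolist, each firm has at most one optimal output.
\end{enumerate}
The elasticity and the curvature of demand are $e(s)=-P(s)/(sP'(s))$ and $\rho(s)=-sP''(s)/P'(s)$. Our demand condition is
\begin{equation}\label{eq:D}
\rho(s)\le 1+\max\{1,\,1/e(s)\}\qquad\text{for all } s\in(0,\bar s).\tag{D}
\end{equation}

\begin{remark}
We have $(sP)''=P'\cdot(2-\rho)$ and $se'/e=\rho-1-1/e$. So \eqref{eq:D} says that at each $s$, either $(sP)''\le0$ or $e'\le0$. It holds if revenue is concave, and it holds under Marshall's second law ($e'\le0$), which includes constant elasticity. It also holds if $P$ is log-concave, since then $\rho\le1/e$.
\end{remark}

\subsection{Best-Response}
A firm with share $p\in[0,1]$ of a total $s\in(0,\bar s)$ has marginal profit
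\[
g_i(p,s)=P(s)+psP'(s)-c_i'(ps),
\]
which is strictly decreasing in $p$.

\begin{definition}
A function $B:[0,\infty)\to[0,\infty)$ is \emph{regular} if it is continuous and bounded, $T(w)=w+B(w)$ is strictly increasing, and $B(w)/w$ is non-increasing on $(0,\infty)$ and strictly decreasing where it is positive.
\end{definition}
Thus, when rivals expand, a regular response leaves total output higher and the firm's share lower. The firm's own output may move either way.

\begin{lemma}\label{lm:br}
Assume \eqref{eq:D}.
\begin{enumerate}
\item There is a positive, locally Lipschitz function $\mu$ on $(0,\bar s)$, the same for all firms, such that for almost every $s$ we have $\partial_s[\mu(s)g_i(p,s)]<0$ for all $p\in(0,1)$. Also, $g_i(1,\cdot)$ has at most one zero.
\item Firm $i$ has a unique BR $B_i(w)$ to each $w>0$. With $B_i(0)=\lim_{w\downarrow0}B_i(w)$, the function $B_i$ is regular. If $B_i(0)>0$ it is the monopoly output, and otherwise no positive output is optimal for a monopolist.
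\item A profile $\bx\ne\bm0$ is a Nash equilibrium if and only if $x_i=B_i(w_i)$ for all $i$. This holds if and only if $s<\bar s$ and $g_i(p_i,s)\le0$ for all $i$, with equality when $x_i>0$.
\end{enumerate}
\end{lemma}
All proofs omitted from the main text are in Appendix~\ref{app}.

\subsection{Continuous-Time Dynamics}
Fix speeds $k_1,\dots,k_n>0$. The BR dynamics and the gradient dynamics are
\begin{align}
\dot x_i&=k_i\,(B_i(w_i)-x_i),\label{eq:BR}\tag{BR}\\
\dot x_i&=k_i\,g_i(p_i,s).\label{eq:GR}\tag{GR}
\end{align}
In \eqref{eq:GR}, a negative velocity is replaced by $0$ when $x_i=0$. A \emph{trajectory} is a locally absolutely continuous curve in $\bR^n_{\ge0}$ that satisfies the equation almost everywhere and has $s(0)>0$. For \eqref{eq:GR} we also require $s(0)<\bar s$. We do not need the starting point to determine the trajectory.

\subsection{Equilibrium}
By \emph{equilibrium} we mean a pure Nash equilibrium with positive total output. By Lemma~\ref{lm:br}, these are the non-zero rest points of either dynamics. If some $B_i(0)$ is positive, Brouwer's theorem on $[0,M]^n$ shows that one exists. A firm is \emph{active} at a profile if its output there is positive.

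\section{Convergence of Continuous-Time Dynamics}\label{sec:cont}

\begin{theorem}\label{thm:main}
Suppose that the oligopoly satisfies \eqref{eq:D} and has an equilibrium $\bx^*$. Then $\bx^*$ is its only equilibrium and, for all speeds, every trajectory of \eqref{eq:BR} and of \eqref{eq:GR} converges to $\bx^*$.
\end{theorem}

For \eqref{eq:BR}, the proof uses nothing about the game except regularity.

\begin{theorem}\label{thm:agg}
Let $B_1,\dots,B_n$ be any regular functions for which \eqref{eq:BR} has a rest point $\bx^*\neq\bm0$. Then, for all speeds, every trajectory of \eqref{eq:BR} converges to $\bx^*$.
\end{theorem}

We prove the two theorems together. Both dynamics have the form
\begin{equation}\label{eq:G}
\dot x_i=\nu(s)\,G_i(p_i,s),
\end{equation}
with negative velocities replaced by $0$ at $x_i=0$, where
\begin{align*}
\nu(\sigma)&=\sigma, & G_i(p,\sigma)&=k_i\Big(\frac{B_i((1-p)\sigma)}{\sigma}-p\Big) &&\text{for \eqref{eq:BR}},\\
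\nu(\sigma)&=1/\mu(\sigma), & G_i(p,\sigma)&=k_i\,\mu(\sigma)\,g_i(p,\sigma) &&\text{for \eqref{eq:GR}}.
\end{align*}
Here $\sigma$ ranges over $\Sigma=(0,\infty)$ in the first case and $\Sigma=(0,\bar s)$ in the second. For $p>1$ we put $G_i(p,\sigma)=G_i(1,\sigma)-(p-1)\sigma$. For $s,z\in\Sigma$ and $\theta\ge0$, define the oriented integrals
\[
\Phi_i(s,z,\theta)=\int_s^zG_i(\theta\sigma,\sigma)\,\frac{d\sigma}{\sigma},\qquad
A_i(s,z,\theta)=-\int_s^z(\partial_pG_i)(\theta\sigma,\sigma)\,d\sigma,
\]
\[
E_i(s,z,\theta)=-\int_s^z(\partial_\sigma G_i)(\theta\sigma,\sigma)\,d\sigma .
\]

\begin{lemma}\label{lm:G}
For both dynamics the following hold.
\begin{enumerate}
\item[(i)] $G_i$ is continuous, strictly decreasing in $p$ and non-increasing in $\sigma$. For $p\in(0,1]$, the function $G_i(p,\cdot)$ has at most one zero.
\item[(ii)] $A_i$ is continuous, and strictly increasing in $z$. For $\theta>0$, the function $\Phi_i$ is $C^1$ with $\partial_\theta\Phi_i=-A_i$, and
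\begin{equation}\label{eq:split}
G_i(\theta s,s)=\theta A_i(s,z,\theta)+E_i(s,z,\theta)+G_i(\theta z,z).
\end{equation}
\item[(iii)] If $\theta>0$, $G_i(\theta z,z)=0$ and $s\ne z$, then $E_i(s,z,\theta)\ne0$.
\end{enumerate}
\end{lemma}

Part (i) gives uniqueness. At a non-zero rest point, $G_i(p_i,s)\le0$, with equality if $p_i>0$, so $s$ determines the shares. If two rest points had totals $s<s'$, every firm with $p_i'>0$ would have $G_i(p_i',s)>0$, and hence $p_i>p_i'$. This is impossible, as both vectors of shares sum to one.

\paragraph{Warm-Up Phase.}
We first show that along a trajectory, $s$ stays in a compact subset of $\Sigma$. Outputs are bounded, because $\dot x_i<0$ when $x_i$ is large. For \eqref{eq:GR} with $\bar s<\infty$, considering the largest firm gives
\[
\dot s\le P(s)\sum_ik_i-\min_ik_ic_i'(s/n),
\]
which is negative near $\bar s$. It remains to keep $s$ away from $0$.

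Fix $0<s_0<\min\{s^*,s(0)\}$, and let $I$ be the set of firms active at $\bx^*$. By (i), $G_i(p_i^*,s_0)>0$ for $i\in I$. So there are $q_i>p_i^*$ and $\gamma,\Gamma>0$ such that, whenever $s\le s_0$,
\[
G_i(p,s)\ge\gamma\quad(i\in I,\ p\le q_i),\qquad G_j(p,s)\ge-\Gamma\quad(\text{all } j,\ p\le1).
\]
Choose $\delta\in(0,1)$ with $q_i\delta/\gamma<(1-\delta)/(n\Gamma)$ for all $i\in I$. Suppose that $s$ reaches $\delta s_0$. Take a time interval on which $s$ goes from $s_0$ to $\delta s_0$ and stays between these values, and rescale time on it so that $\nu=1$. The interval has length at least $(1-\delta)s_0/(n\Gamma)$. On it, a firm $i\in I$ grows at rate at least $\gamma$ whenever $x_i\le q_i\delta s_0$, so it ends with $x_i\ge q_i\delta s_0$. Since $\sum_{i\in I}q_i>1$, the final total exceeds $\delta s_0$, a contradiction.

\paragraph{Main Phase.}
Let the trajectory lie in a compact set $K$, and choose $[a,b]\subset\Sigma$ with $a<s<b$ on $K$. Our potential is
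\begin{equation}\label{eq:V}
V(\bx)=\sum_iV_i(\bx),\qquad V_i(\bx)=\max_{z\in[a,b]}\Phi_i(s,z,\theta_i),\qquad \theta_i=\frac{x_i}{s^2}.
\end{equation}
To read $V_i$ as a regret, let firm $i$ choose the total output $z$ while its own output follows the parabola $\theta_iz^2$, and give it the objective $\Phi_i(a,z,\theta_i)$. This objective rises exactly where the firm wants to expand. Then $V_i$ is the loss from choosing $z=s$.

We abbreviate $G_i(p_i,s)$ to $G_i$. The function $V_i$ is continuous and non-negative. Since $\sigma\mapsto G_i(\theta_i\sigma,\sigma)$ is non-increasing, $V_i=0$ if and only if $G_i=0$. If $x_i>0$, that map is strictly decreasing. The maximizer $z_i$ in \eqref{eq:V} is then unique and continuous in $\bx$, and $z_i-s$ has the sign of $G_i$. For $x_i>0$, put
\[
d_i=\frac{A_i(s,z_i,\theta_i)}{s\,G_i}\quad\text{if }G_i\ne0,\qquad d_i=0\quad\text{if }G_i=0 .
\]
Call a time \emph{good} if the equation of motion holds at it and $\dot x_i=0$ for every firm with $x_i=0$. Almost every time is good.

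\begin{lemma}\label{lm:V}
If $x_i>0$ and $G_i\ne0$, then $0<p_id_i<1$. At every good time,
\begin{equation}\label{eq:dV}
\sum_{i:\,x_i>0}\frac{dV_i}{dt}=-\frac{Q}{s\,\nu(s)},\qquad
Q=\sum_{i:\,x_i>0}\Big[p_i(1-p_id_i)\,\dot s^2+d_i(\dot x_i-p_i\dot s)^2\Big]\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:split} with $\theta=\theta_i$ and $z=z_i$. Its left side is $G_i$. The term $\theta_iA_i$ is non-zero and has the sign of $z_i-s$, which is that of $G_i$. Each of the other two terms is zero or has this sign: for $E_i$ by (i), and for the last term because $z_i$ is a maximizer. By (iii) they are not both zero. Hence
\[
p_id_i=\theta_iA_i/G_i\in(0,1).
\]

By the envelope theorem, $V_i$ is $C^1$ in $(s,\theta_i)$ where $x_i>0$, with partial derivatives $-G_i/s$ and $-A_i=-d_isG_i$. Also $\dot\theta_i=(\dot x_i-2p_i\dot s)/s^2$ and $G_i=\dot x_i/\nu$. Therefore
\[
-s\nu\,\frac{dV_i}{dt}=\dot x_i\dot s+d_i\dot x_i(\dot x_i-2p_i\dot s)
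=\dot x_i\dot s-p_i^2d_i\,\dot s^2+d_i(\dot x_i-p_i\dot s)^2 .
\]
Sum over the active firms, and use $\sum_i\dot x_i\dot s=\dot s^2=\sum_ip_i\dot s^2$.
\qed\end{proof}

\begin{lemma}\label{lm:Q}
If $t_m$ are good times with $\bx(t_m)\to\bar\bx$ and $Q(t_m)\to0$, then $\bar\bx=\bx^*$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $\dot\bx(t_m)\to\bv$, and let $u=\sum_iv_i$. Take a firm $j$ that is active at $\bar\bx$, with share $\bar p_j$. Suppose that $u\ne0$. Both of $j$'s terms in $Q$ tend to zero, so $p_jd_j\to1$ and $v_j=\bar p_ju\ne0$. Thus $G_j\ne0$ at $\bar\bx$. But then $p_jd_j$ is continuous at $\bar\bx$, where it is less than $1$ by Lemma~\ref{lm:V}. This contradiction shows that $u=0$.

Suppose that $\bar\bx$ is not a rest point. Then at $\bar\bx$ some firm has $G_i>0$, or has $G_i<0$ and $\bar x_i>0$. In both cases $x_i(t_m)>0$ for large $m$, because the times are good, and $v_i\ne0$. By continuity of $G_i$, the distance $|z_i-s|$ stays bounded away from zero along the sequence. By (ii), so does $d_i$. Then $d_i(\dot x_i-p_i\dot s)^2$ does not tend to zero, a contradiction.
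\qed\end{proof}

We now integrate \eqref{eq:dV}, allowing for firms that enter or leave the market. The set $\{t>0:x_i(t)>0\}$ is a countable union of disjoint open intervals, on which $dV_i/dt$ is uniformly bounded by (ii). Let $t_0>0$ be the left endpoint of one of them, so $x_i(t_0)=0$. If $G_i<0$ at $t_0$, the output could not become positive. If $G_i>0$, it would have been negative just before $t_0$. So $G_i=0$, and $V_i=0$, at $t_0$. Summing over the intervals and using $V_i\ge0$, we get
\[
\int_0^{\tau}\bm 1[x_i>0]\,\frac{dV_i}{dt}\,dt\ge-V_i(\bx(0))\qquad\text{for every }\tau>0 .
\]
Since $s\nu(s)$ is bounded on $K$, \eqref{eq:dV} gives $\int_0^\infty Q\,dt<\infty$.

Let $\bx(t_m)\to\bar\bx$ with $t_m\to\infty$. As $\int_{t_m}^\infty Q\,dt\to0$, there are good times $t_m'$ with $t_m'-t_m\to0$ and $Q(t_m')\to0$. Velocities are bounded on $K$, so $\bx(t_m')\to\bar\bx$, and Lemma~\ref{lm:Q} gives $\bar\bx=\bx^*$. This proves Theorems~\ref{thm:main} and~\ref{thm:agg}.\qed

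\begin{remark}\label{rk:mono}
Under \eqref{eq:BR}, a positive output stays positive, and on an initial interval where $x_i=0$ we have $G_i=0$ and $V_i=0$. So $V$ itself is non-increasing, with $\dot V=-Q/s^2$ almost everywhere. It vanishes exactly at $\bx^*$.
\end{remark}

Near the equilibrium, $Q$ dominates a multiple of $V$, which gives a rate.

\begin{theorem}\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, suppose that at least two firms are active at $\bx^*$. There is a $\kappa>0$, depending only on the oligopoly and the speeds, such that every trajectory of \eqref{eq:BR} satisfies $\|\bx(t)-\bx^*\|=O(e^{-\kappa t})$. In particular, after time $O(\log(1/\epsilon))$ no firm can gain more than $\epsilon$ by deviating.
\end{theorem}

One might hope that uniqueness of the equilibrium is all that convergence requires. This fails arbitrarily close to \eqref{eq:D}.

\begin{theorem}\label{thm:cycle}
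For every integer $N\ge2$ and every $\eta\in(0,1]$, there are an oligopoly of $N+1$ firms with constant marginal costs, and a vector of speeds, with the following properties.
\begin{enumerate}
\item Assumptions (a)--(d) hold, and $\rho\le1+\max\{1,1/e\}+\eta$ everywhere.
\item Best responses are unique and Lipschitz. The equilibrium is unique, and $e=1/N$ at it.
\item \eqref{eq:BR} has a periodic orbit and fails to converge from almost every starting point. The equilibrium is also unstable under \eqref{eq:GR}.
\end{enumerate}
\end{theorem}

\section{Discrete-Time Dynamics and Fictitious Play}
Suppose now that in round $t=1,2,\dots$ the firms share an estimate $\bx^t$ of the output profile. Each firm best-responds to it, and the estimate is revised by
\begin{equation}\label{eq:fp}
x_i^{t+1}=x_i^t+k_i\eta_t\,\big(B_i(w_i^t)-x_i^t\big).
\end{equation}
With $k_i=1$ and $\eta_t=1/(t+1)$, the estimate is the average of past outputs. This is fictitious play in the sense of \cite{tp,egg}.

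\begin{theorem}\label{thm:fp}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:agg}. Let $\bx^1\ne\bm0$, $0<k_i\eta_t\le1/2$, $\eta_t\to0$ and $\sum_t\eta_t=\infty$. Then the estimates \eqref{eq:fp} and the outputs $(B_i(w_i^t))_i$ converge to $\bx^*$.
\end{theorem}

\section{Conclusion and Future Research}
Under the usual conditions on demand, the Cournot equilibrium is globally stable whatever the number of firms, their convex costs and their speeds. Monotone best responses are not needed. It is enough that expansion by rivals raises total output and lowers the responding firm's share.

Some questions remain. Theorem~\ref{thm:cycle} shows that the bound in \eqref{eq:D} is sharp at the elasticities $1/2,1/3,\dots$, but we do not characterize the individual demand curves that are stable for all costs. Its construction uses one slow firm, and a weaker condition may suffice when all speeds are equal. We also have no explicit bound on the rate in Theorem~\ref{thm:rate} as $n$ grows.

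\begin{thebibliography}{99}
\bibitem{anl} al-Nowaihi, A., Levine, P.L.: The stability of the Cournot oligopoly model: a reassessment. J. Econ. Theory 35 (1985)
\bibitem{concave} Continuous best-response dynamics in concave games. Preprint, arXiv:2612.39751 (2026)
\bibitem{ch} Cornes, R., Hartley, R.: Asymmetric contests with general technologies. Econ. Theory 26 (2005)
\bibitem{cournot} Cournot, A.: Recherches sur les principes math\'ematiques de la th\'eorie des richesses. Hachette (1838)
\bibitem{dastidar} Dastidar, K.G.: Is a unique Cournot equilibrium locally stable? Games Econ. Behav. 32 (2000)
\bibitem{dm} Dindo\v{s}, M., Mezzetti, C.: Better-reply dynamics and global convergence to Nash equilibrium in aggregative games. Games Econ. Behav. 54 (2006)
\bibitem{dhz} Dubey, P., Haimanko, O., Zapechelnyuk, A.: Strategic complements and substitutes, and potential games. Games Econ. Behav. 54 (2006)
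\bibitem{egg} Elkind, E., Ghosh, A., Goldberg, P.W.: Continuous-time best-response and related dynamics in Tullock contests with convex costs. arXiv:2402.08541 (2024)
\bibitem{emn} Even-Dar, E., Mansour, Y., Nadav, U.: On the convergence of regret minimization dynamics in concave games. In: STOC (2009)
\bibitem{ewerhart} Ewerhart, C.: Cournot games with biconcave demand. Games Econ. Behav. 85 (2014)
\bibitem{fisher} Fisher, F.M.: The stability of the Cournot oligopoly solution: the effects of speeds of adjustment and increasing marginal costs. Rev. Econ. Stud. 28 (1961)
\bibitem{fs} Fox, M.J., Shamma, J.S.: Population games, stable games, and passivity. Games 4 (2013)
\bibitem{hahn} Hahn, F.H.: The stability of the Cournot oligopoly solution. Rev. Econ. Stud. 29 (1962)
\bibitem{hs} Hofbauer, J., Sorin, S.: Best response dynamics for continuous zero-sum games. Discrete Contin. Dyn. Syst. B 6 (2006)
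\bibitem{kukushkin} Kukushkin, N.S.: Best response dynamics in finite games with additive aggregation. Games Econ. Behav. 48 (2004)
\bibitem{vmq} von Mouche, P., Quartieri, F.: On the uniqueness of Cournot equilibrium in case of concave integrated price flexibility. J. Global Optim. 57 (2013)
\bibitem{mss} Murphy, F.H., Sherali, H.D., Soyster, A.L.: A mathematical programming approach for determining oligopolistic market equilibrium. Math. Program. 24 (1982)
\bibitem{oy} Okuguchi, K., Yamazaki, T.: Global stability of Nash equilibrium in aggregative games. Int. Game Theory Rev. 16 (2014)
\bibitem{rosen} Rosen, J.B.: Existence and uniqueness of equilibrium points for concave $n$-person games. Econometrica 33 (1965)
\bibitem{seade} Seade, J.: The stability of Cournot revisited. J. Econ. Theory 23 (1980)
\bibitem{theocharis} Theocharis, R.D.: On the stability of the Cournot solution on the oligopoly problem. Rev. Econ. Stud. 27 (1960)
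\bibitem{tp} Thorlund-Petersen, L.: Iterative computation of Cournot equilibrium. Games Econ. Behav. 2 (1990)
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}
We drop the index $i$ when only one firm is involved.

\subsection{Proof of Lemma~\ref{lm:br}}
\begin{proof}
Let $m(s)=|P'(s)|/P(s)$ if $e(s)<1$ and $m(s)=0$ otherwise, and let $\mu=\exp\int m$. For almost every $s$ we have $\partial_s(\mu g)=\mu\,(\partial_sg+mg)$. A direct calculation gives
\begin{equation}\label{eq:gs}
\partial_sg+mg=
\begin{cases}
|P'|\,\big(p(\rho-1)-1\big)-pc''(ps), & e\ge1,\\[2pt]
|P'|\,p\,(\rho-1-1/e)-pc''(ps)-c'(ps)\,|P'|/P, & e<1.
\end{cases}
\end{equation}
By \eqref{eq:D} and (b), both expressions are negative for $0<p<1$. By continuity, $\mu g$ is also non-increasing in $s$ for $p=0$ and $p=1$.

Define the share function $\lambda(s)$ to be $0$ if $g(0,s)\le0$, to be $1$ if $g(1,s)\ge0$, and to be the root of $g(\cdot,s)$ otherwise. Since $g$ is $C^1$ with $\partial_pg<0$, the function $\lambda$ is locally Lipschitz on $(0,\bar s)$. By the monotonicity of $\mu g$, it is non-increasing, and strictly decreasing where it lies in $(0,1)$. If $\lambda(s)>0$, then $c'(s\lambda(s))\le P(s)$. Hence $s\lambda(s)<M$ by (c), and $\lambda(s)\to0$ as $s\to\bar s$. Extend $\lambda$ by $0$ to $s\ge\bar s$.

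Let $\omega(s)=s(1-\lambda(s))$, and let $s^{\circ}=\sup\{s:\lambda(s)=1\}$, or $0$ if this set is empty. Then $\omega$ is an increasing homeomorphism from $(s^\circ,\infty)$ onto $(0,\infty)$. Let $T$ be its inverse, with $T(0)=s^\circ$. Fix $w>0$. At a total $s\in(w,\bar s)$, the marginal profit has the sign of
\[
\lambda(s)-(1-w/s)=(w-\omega(s))/s,
\]
and beyond $\bar s$ it is negative. So profit increases up to $s=T(w)$ and decreases afterwards. The unique BR is therefore $B(w)=T(w)-w\le M$, and it is characterized by the first-order condition. Since $B(w)/w$ equals $\lambda/(1-\lambda)$ evaluated at $T(w)$, the function $B$ is regular.

For $w=0$, the marginal profit is non-negative up to $s^\circ$ and negative afterwards. So $s^\circ$ is optimal if it is positive, and otherwise no positive output is. If $g(1,\cdot)$ had a zero $s'<s^\circ$, it would vanish on $[s',s^\circ]$, contrary to (d). This completes parts 1 and 2. Part 3 follows, because an active firm that is best-responding requires $s<\bar s$.
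\qed\end{proof}

\subsection{Proof of Lemma~\ref{lm:G}}
\begin{proof}
For $p>1$ we have $\partial_pG=-\sigma<0$. Since $G(1,\cdot)$ is locally Lipschitz and non-increasing in both cases, there we also have $\partial_\sigma G\le-(p-1)<0$ for almost every $\sigma$.

For \eqref{eq:GR} and $p\le1$, the function $G$ is the product of a $C^1$ function and a locally Lipschitz function of $\sigma$. Its derivative $\partial_pG=k\mu\sigma(P'-c'')$ is continuous and negative. All claims now follow from Lemma~\ref{lm:br}(1) and the chain rule.

For \eqref{eq:BR} and $p\le1$, we have $G(p,\sigma)=k\,(T((1-p)\sigma)/\sigma-1)$. By regularity, this is strictly decreasing in $p$ and non-increasing in $\sigma$. It is strictly decreasing in $\sigma$ where $B((1-p)\sigma)>0$, and this includes every zero with $p>0$. This proves (i).

Regularity also gives $0\le T(w')-T(w)\le(w'-w)T(w)/w$ for $0<w<w'$. So $T$ is locally Lipschitz on $(0,\infty)$. Being continuous and monotone, it is absolutely continuous on bounded subintervals of $[0,\infty)$. Put $W(\sigma)=\sigma-\theta\sigma^2$. For almost every $\sigma$ with $\theta\sigma<1$,
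\begin{equation}\label{eq:partials}
(\partial_pG)(\theta\sigma,\sigma)=-kT'(W),\qquad
(\partial_\sigma G)(\theta\sigma,\sigma)=-k\,\frac{T(W)-WT'(W)}{\sigma^2}.
\end{equation}
As $W$ is smooth and piecewise strictly monotone, $\sigma\mapsto G(\theta\sigma,\sigma)$ is locally absolutely continuous and obeys the chain rule. This gives \eqref{eq:split}.

For the continuity of $A$, split the part of the integral with $\theta\sigma<1$ in two. Near the point $\theta\sigma=1/2$ we have $W\approx\sigma/2$, so $T'(W)$ is bounded and a short interval contributes uniformly little. Elsewhere, the substitution $w=W(\sigma)$ gives integrals of $T'(w)(1-4\theta w)^{-1/2}$. These are continuous in $(s,z,\theta)$ by dominated convergence. For fixed $\sigma$, the map $\theta\mapsto G(\theta\sigma,\sigma)$ is locally absolutely continuous, so Fubini's theorem gives
\[
\Phi(s,z,\theta_1)-\Phi(s,z,\theta_0)=-\int_{\theta_0}^{\theta_1}A(s,z,\theta)\,d\theta .
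\]
Hence $\Phi$ is $C^1$. Since $T$ is strictly increasing, $T'$ is positive on a set of positive measure in every interval, so $A$ is strictly increasing in $z$. This proves (ii).

For (iii), recall that the integrand of $E$ has constant sign. We are done if the interval between $s$ and $z$ contains points with $\theta\sigma>1$. Otherwise $B(W(z))=\theta z^2>0$, so $T(w)/w$ is strictly decreasing for positive $w$ near $W(z)$. Then $T-wT'=-w^2(T/w)'$ is positive on a set of positive measure in every interval of such $w$, and \eqref{eq:partials} gives $E\ne0$.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
\begin{proof}
By Theorem~\ref{thm:main}, we may work in a small neighborhood of $\bx^*$ and take $[a,b]=[s^*/2,2s^*]$. The letters $C$ and $\gamma$ denote positive constants that depend only on the oligopoly and the speeds, and may change from line to line. Note that $s^*<\bar s$ and that $w_i^*>0$ for all $i$.

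Consider a firm with $x_i>0$. Let $J$ be the interval between $s$ and $z_i$, and let $W(\sigma)=\sigma-\theta_i\sigma^2$. If $x_i^*>0$, then $z_i\to s^*$ as $\bx\to\bx^*$, so $W(J)$ is close to $w_i^*$. If $x_i^*=0$, then $\theta_i\to0$ and $B_i$ vanishes on $[s^*,\infty)$, so $\limsup z_i\le s^*$. In both cases, $W(J)$ and $T_i(W(J))$ lie in a fixed compact subset of $(0,\bar s)$. As $T_i^{-1}=\omega_i$ is Lipschitz there, $\gamma\le T_i'(W)\le C$ almost everywhere on $J$.

By \eqref{eq:partials}, $\gamma|J|\le|A_i|\le C|J|$. Also $|G_i(\theta_i\sigma,\sigma)|\le|G_i|$ on $J$, so $V_i\le C|G_i||J|$. In the other direction, $G_i(\theta_i\sigma,\sigma)$ is Lipschitz on $J$, and $J$ either ends at a zero of this function or has length at least $\gamma$. So $V_i\ge\gamma G_i^2$. Together,
\begin{equation}\label{eq:sandwich}
\gamma\,\dot x_i^2\le V_i\le C\,d_i\,\dot x_i^2 .
\end{equation}

Now let $j$ be active at $\bx^*$. Then $g_j(p_j^*,s^*)=0$ and $0<p_j^*<1$, so \eqref{eq:gs} gives $\partial_sg_j<0$ there. Thus $\lambda_j$ is $C^1$ near $s^*$ with $\lambda_j'<0$. At $w=\omega_j(s)$ we have
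\[
T_j(w)-wT_j'(w)=-s^2\lambda_j'(s)/\omega_j'(s),
\]
which is at least $\gamma$ near $w_j^*$. Hence $|E_j|\ge\gamma|J|$, and \eqref{eq:split} gives $p_jd_j\le1-\gamma$. It follows that $Q\ge\gamma\dot s^2$. Since $\sum_ip_i^2d_i\le1$,
\[
V\le C\sum_id_i\dot x_i^2\le 2C\Big(\sum_id_i(\dot x_i-p_i\dot s)^2+\dot s^2\Big)\le C'Q,
\]
where the sums run over the active firms. By Remark~\ref{rk:mono}, $\dot V\le-2\kappa V$ for some $\kappa>0$. Then \eqref{eq:sandwich} gives $\|\dot\bx(t)\|=O(e^{-\kappa t})$, and integrating from $t$ to $\infty$ bounds $\|\bx(t)-\bx^*\|$. Finally, profits are Lipschitz near $\bx^*$, so firm $i$ gains at most $C|B_i(w_i)-x_i|=O(e^{-\kappa t})$ by deviating.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}
\begin{proof}
We first choose a small $\delta>0$ and then a small $h>0$. Let $r$ be a $C^1$ function with $r(1)=1/N$, whose derivative vanishes outside $[1-h,1+h]$ and satisfies
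\[
0\le r'\le r'(1)=(1+\eta/2)/N\le3/4 .
\]
Put $P(s)=\exp(-\int_1^sd\sigma/r(\sigma))$. Then $e=r/s$ and $\rho-1-1/e=sr'/r-1$. The last quantity is $-1$ outside $[1-h,1+h]$, and at most $\eta$ inside if $h$ is small. Firms $1,\dots,N$ have marginal cost $\delta$, and firm $N+1$ has marginal cost $1-N\delta$.

A firm with marginal cost $c$ has marginal profit $|P'(s)|\,(R_c(s)-x)$, where
\[
R_c=r\,(1-c/P),\qquad R_c'=r'\,(1-c/P)-c/P .
\]
The positive part $R_c^+$ has slopes in $[-1,3/4]$. So the BR to $w\ge0$ is the unique solution of $x=R_c^+(w+x)$, and it is bounded and Lipschitz in $w$. Assumptions (a)--(d) hold.

Equilibria correspond to the zeros of $Z(s)=NR_\delta^+(s)+R_{1-N\delta}^+(s)-s$, and $Z(1)=(1-\delta)+\delta-1=0$. Outside $[1-h,1+h]$, the slope of $Z$ is at most $-1$. Inside, $R_{1-N\delta}$ is positive with slope $-1+O(\delta+h)$, so the slope of $Z$ is at most $\eta/2-1+O(\delta+h)<0$. The equilibrium is therefore unique.

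Let $\beta_0=R_\delta'(1)$ and $\beta_1=R_{1-N\delta}'(1)$. For small $\delta$ we have $N\beta_0>1$, while $1-N\beta_0-\beta_1=-Z'(1)>0$. The BR slopes at the equilibrium are $b_\ell=\beta_\ell/(1-\beta_\ell)$, so $(N-1)b_0>1$. Give the first $N$ firms speed $1$ and the last firm speed $k$. The plane $x_1=\dots=x_N$ is invariant. In the coordinates $(x_1,x_{N+1})$, the Jacobians of \eqref{eq:BR} and \eqref{eq:GR} at the equilibrium are
\[
\begin{pmatrix}(N-1)b_0-1&b_0\\ kNb_1&-k\end{pmatrix}
\qquad\text{and}\qquad
|P'(1)|\begin{pmatrix}N\beta_0-1&\beta_0\\ kN\beta_1&k(\beta_1-1)\end{pmatrix}.
\]
Both determinants are positive multiples of $1-N\beta_0-\beta_1$, and both traces are positive for small $k$. Within the plane, the equilibrium is thus a source for both dynamics.

Trajectories of \eqref{eq:BR} are bounded and there is no other rest point, so the Poincar\'e--Bendixson theorem gives a periodic orbit. In $\bR^{N+1}$, the remaining eigenvalues equal $-1-b_0<0$. The equilibrium is hyperbolic, and its local stable manifold has codimension two. Every convergent trajectory enters this manifold. Extend the vector field to a Lipschitz field on $\bR^{N+1}$. Its flow maps are bi-Lipschitz, so the starting points of convergent trajectories form a null set.
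\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:fp}}
\begin{proof}
Let $F$ be the vector field of \eqref{eq:BR}, so that $\bx^{t+1}=\bx^t+\eta_tF(\bx^t)$. The iterates are bounded. To keep them away from $\bm0$, we find a linear form $L$ with positive coefficients such that $L(F(\bx))\ge0$ for small $s$. If some $B_j(0)$ is positive, take $L(\bx)=s$. Otherwise every $w_i^*$ is positive, and we take $L(\bx)=\sum_iw_i^*x_i/k_i$. For $s\le\min_iw_i^*$, regularity gives $B_i(w_i)\ge w_ix_i^*/w_i^*$, so
\[
L(F(\bx))\ge\sum_i(x_i^*w_i-w_i^*x_i)=\sum_i(x_i^*s-s^*x_i)=0 .
\]
So $L(\bx^t)$ does not decrease while $s$ is small, and it never falls by more than half in one round. The iterates thus lie in a compact set $K$ that excludes $\bm0$. Define $V$ by \eqref{eq:V} for this set.

Let $\Omega$ be the set of limit points of the iterates, and let $\bar\bx$ maximize $V$ over $\Omega$. Interpolate the iterates linearly, giving step $t$ the duration $\eta_t$. Consider time windows of length one that end at iterates converging to $\bar\bx$; these exist because $\sum_t\eta_t=\infty$. Since $\eta_t\to0$ and $F$ is continuous, the Arzel\`a--Ascoli theorem yields a trajectory $\bz:[0,1]\to\Omega$ of \eqref{eq:BR} with $\bz(1)=\bar\bx$.

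By Remark~\ref{rk:mono} and the choice of $\bar\bx$, the potential is constant along $\bz$. So $Q=0$ almost everywhere, and Lemma~\ref{lm:Q} gives $\bar\bx=\bx^*$. Hence $V$ vanishes on $\Omega$, which means that $\Omega=\{\bx^*\}$. The outputs converge by continuity of the functions $B_i$.
\qed\end{proof}

\end{document}
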